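\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\wh{\widehat}
\newcommand\hz{\hat 0}
\newcommand\ho{\hat 1}
\newcommand\rh{\tilde H}
\newcommand\cv{\lessdot}
\newcommand\RR{\mathcal R}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Shellability of Rees products]{Necessary and sufficient conditions for the shellability of Rees products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linusson, Shareshian and Wachs proved that a Rees product $P*Q$ of lexicographically shellable posets is lexicographically shellable when $Q$ has a minimum element. We replace this hypothesis by the optimal one. If $P$ and $Q$ are semipure and CL-shellable, then $P*Q$ is CL-shellable exactly when $Q$ has no reduced homology in dimensions below the length of $P$. The same criterion holds for shellability and for vertex decomposability. It is false for EL-shellability, and we find all pairs of lengths for which it remains true. We also characterize the posets $Q$ such that taking the Rees product with $Q$ preserves EL-shellability, CL-shellability or shellability.
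\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bj\"orner and Welker \cite{bwe} introduced the Rees product $P*Q$ as a poset counterpart of the Rees algebra. They showed that it is Cohen-Macaulay if $P$ and $Q$ are Cohen-Macaulay and $Q$ is acyclic. Linusson, Shareshian and Wachs \cite{lsw} obtained a version of this result for lexicographic shellability, in which $Q$ is required to have a minimum element. This paper has two goals:
\begin{enumerate}
\item to decide when a Rees product of lexicographically shellable posets is lexicographically shellable, with no minimum element assumed, and
\item to find all posets $Q$, shellable or not, for which $P\mapsto P*Q$ preserves lexicographic shellability.
\end{enumerate}

Posets are finite, and the factors of a Rees product are nonempty. A poset $P$ is {\em semipure} if each ideal $P_{\le x}$ is pure, and the length of this ideal is then the {\em rank} $r(x)$. For semipure $P$ and $Q$, the {\em Rees product} $P*Q$ consists of the pairs $(p,q)$ with $r(p)\ge r(q)$, where $(p,q)\le(p',q')$ means
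\[
p\le p',\qquad q\le q',\qquad r(p')-r(p)\ge r(q')-r(q).
\]
We write $\check P$ for $P$ with a new minimum $\hz$ attached, $\hat P$ for $\check P$ with a new maximum $\ho$ attached, and $C_n$ for the chain $\{0<\dots<n\}$. Topological terms refer to the order complex $\Delta P$, and homology is reduced and integral. As in \cite{lsw}, labelings take their values in an arbitrary poset.

Theorem 2.3 of \cite{lsw} concerns semipure posets $P,Q$ of equal length. It produces an EL-labeling of $\wh{P*Q}$ when $\hat P$ is EL-shellable and $Q$ has a minimum element and a {\em semi-EL-labeling}, that is, an edge labeling which is an EL-labeling on every closed interval. It is noted there that the same holds for CL-labelings. The homology formulas derived from this theorem were made equivariant by Athanasiadis \cite{at}. In related work, Muldoon Brown and Readdy \cite{mr} treat the Rees product of the cubical lattice with a chain, and Y.~Li and Sundaram \cite{ls} show that Segre powers preserve EL-shellability. We know of no earlier general shelling theorem for $P*Q$ that allows $Q$ to have several minimal elements.

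The hypothesis that takes the place of a minimum element is
\begin{equation}\label{H}
\rh_i(Q)=0\quad\text{for all } i<n .
\end{equation}
A pure shellable poset satisfies (\ref{H}) if and only if it is acyclic or has length at least $n$.

\begin{thm}\label{main}
Let $P$ and $Q$ be semipure, and let $n$ be the length of $P$.
\begin{enumerate}
\item[(a)] If $\hat P$ and $\hat Q$ are CL-shellable, then $\wh{P*Q}$ is CL-shellable if and only if {\rm(\ref{H})} holds.
\item[(b)] If $P$ and $Q$ are shellable, then $P*Q$ is shellable if and only if {\rm(\ref{H})} holds.
\item[(c)] If $P$ and $Q$ are vertex decomposable, then $P*Q$ is vertex decomposable if and only if {\rm(\ref{H})} holds.
\end{enumerate}
\end{thm}

For EL-shellability the answer depends on the two lengths.

\begin{thm}\label{mainEL}
Fix $n,m\ge0$ and consider this assertion: if $P$ and $Q$ have lengths $n$ and $m$, the posets $\hat P$ and $\hat Q$ are EL-shellable, and {\rm(\ref{H})} holds, then $\wh{P*Q}$ is EL-shellable.
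\begin{enumerate}
\item[(a)] It is true for all pure $P,Q$ if and only if $m\ge n$ or $m\le2$.
\item[(b)] It is true for all semipure $P,Q$ if and only if $\min(m,n)\le2$.
\end{enumerate}
\end{thm}

Thus the Rees product of pure posets of equal length always preserves EL-shellability. On the other hand, we exhibit a pure contractible poset $Q$ with $29$ elements such that $\hat Q$ is EL-shellable and $\wh{C_4*Q}$ is not.

Section \ref{ordsec} recasts lexicographic shellability in terms of orderings of covers. In Section \ref{reessec} we reach our second goal (Theorem \ref{char} and Corollary \ref{charCL}). The criterion found there is applied in Section \ref{appsec}, where we recover the shellability result of \cite{lsw} and prove Theorem \ref{main}(a) and the positive half of Theorem \ref{mainEL}. The counterexamples are in Section \ref{exsec}. Sections \ref{shellsec} and \ref{vdsec} contain the proofs of parts (b) and (c) of Theorem \ref{main}, along with the analog of Theorem \ref{char} for shellability.

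\part{Lexicographic shellability}

\section{Cover orderings}\label{ordsec}

We refer to \cite{bj,bw83,bw96,bw97} for background. Let $Y$ be $\check X$ or $\hat X$, where $X$ is semipure, and put $r(\hz)=-1$. We write $x\cv u$ if $u$ covers $x$, and then call $u$ a {\em cover of} $x$. A {\em root} of $x$ is a maximal chain of $[\hz,x]$.

Suppose that a label $\lambda(x,u)$ is given for every edge $x\cv u$ and every root of $x$. We usually omit the root from the notation, with the understanding that it is extended as one moves up a saturated chain. We call $\lambda$ a {\em semi-CL-labeling} if, for each $x<y$ and each root of $x$, the interval $[x,y]$ has exactly one weakly increasing maximal chain, and this chain lexicographically precedes all the others. It is a semi-EL-labeling if the labels do not depend on the roots. The prefix ``semi'' is dropped when $Y$ is bounded. We need two standard facts from \cite[Section 5]{bw96}.
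\begin{itemize}
\item If the increasing chain of $[x,y]$ starts with $x\cv u$, and $v\neq u$ is an atom of $[x,y]$, then $\lambda(x,u)<\lambda(x,v)$.
\item If $\hat X$ has a CL-labeling then $X$ is shellable, and the rank of $\rh_i(X)$ is the number of ascent free maximal chains of $\hat X$ of length $i+2$.
\end{itemize}

A {\em cover ordering} of $Y$ assigns to each root of each element $x$ a total order on the covers of $x$. It is {\em root independent} if this order depends only on $x$. For $x<y$, let $f(x,y)$ be the first cover $u$ of $x$ with $u\le y$. We call $x\cv u\cv w$ an {\em ascent} if $u=f(x,w)$, and a {\em descent} otherwise. The ordering is {\em coherent} if, for all $x\cv u<y$ and all roots of $x$,
\begin{equation}\label{C}
u\ne f(x,y)\quad\Longrightarrow\quad x\cv u\cv f(u,y)\text{ is a descent.}
\end{equation}
This holds automatically when $f(u,y)=y$. It implies that
\begin{equation}\label{spread}
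\begin{gathered}
\text{if $x\cv u\cv f(u,y)$ is an ascent,}\\
\text{then so is $x\cv u\cv w$ for every cover $w\le y$ of $u$.}
\end{gathered}
\end{equation}

The next lemma is a variant of known results. It goes back to the recursive atom orderings of Bj\"orner and Wachs \cite{bw83}. The CL case is essentially due to Hersh and Stadnyk \cite{hs}, and the link between root independence and EL-labelings is due to T.~Li \cite{li1}. We include a proof of the form that we use.

\begin{lemma}\label{dict}
The poset $Y$ has a semi-CL-labeling (respectively, semi-EL-labeling) if and only if it has a coherent (respectively, root independent coherent) cover ordering. In both directions the ascents can be preserved.
\end{lemma}

\begin{proof}
Given $\lambda$, order the covers of $x$ in any way that puts $u$ before $v$ whenever $\lambda(x,u)<\lambda(x,v)$. Then the increasing chain of $[x,y]$ starts with $x\cv f(x,y)$, so the two notions of ascent agree. If $x\cv u\cv f(u,y)$ is an ascent, then $x$ followed by the increasing chain of $[u,y]$ is increasing. Hence $u=f(x,y)$, which proves (\ref{C}).

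Conversely, take a coherent ordering. Let the label of $x\cv u$ be the pair $(x,u)$ itself, together with the root of $x$ in the CL case. Order the labels by the transitive closure of the relations
\begin{enumerate}
\item[(i)] $(x,f(x,y))<(x,v)$, for $x\cv v\le y$ and $v\ne f(x,y)$;
\item[(ii)] $(x,u)<(u,w)$, for each ascent $x\cv u\cv w$.
\end{enumerate}
Relations (i) fix $x$ and its root and move forward in a total order, while relations (ii) raise the rank of the first entry by one. So there are no cycles.

Suppose that $(x,u)<(u,w)$. A sequence of relations witnessing this contains exactly one of type (ii). That one ends at a label $(u,w')$, so it begins at $(x,u)$, and $x\cv u\cv w'$ is an ascent. Applying (\ref{spread}) to each of the later relations, we find that $x\cv u\cv w$ is an ascent. Thus the two notions of ascent again agree.

Call an edge $x'\cv u$ of $[x,y]$ {\em greedy} if $u=f(x',y)$. The maximal chain of $[x,y]$ made of greedy edges has only ascents, and by (i) it precedes all other maximal chains. By (\ref{C}), any other maximal chain has a descent at the top of its last nongreedy edge.
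\end{proof}

We record two consequences of the proof. First, fix a root ending in $x\cv u$. The labels that are at least $\lambda(x,u)$ form an upper order ideal. So when passing from $\lambda$ to an ordering we may put the {\em descents first} at this root, that is, begin with the covers $w$ of $u$ for which $x\cv u\cv w$ is a descent.

Second, list the maximal chains of $\hat X$ lexicographically according to a coherent ordering. The first one containing a chain $G$ of $X$ is greedy between consecutive elements of $G\cup\{\hz,\ho\}$. Hence a maximal chain containing $G$ is the first to do so if and only if all its descents occur at elements of $G$.

\section{Cover orderings of Rees products}\label{reessec}

Let $P$ be semipure of length $n$. If $X$ is pure of length at least $n$, the {\em Segre product} $P\circ X$ is the subposet of $P\times X$ formed by the pairs of elements of equal rank. For semipure $Q$, consider the order ideal
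\[
R_n(Q):=\{(q,j)\in Q\times C_n: r(q)+j\le n\},
\]
which is pure of length $n$. As Bj\"orner and Welker observe \cite[Section 3]{bwe}, the map $(p,q)\mapsto(p,(q,r(p)-r(q)))$ gives
\begin{equation}\label{iso}
P*Q\cong P\circ R_n(Q),\qquad\text{and so}\qquad C_n*Q\cong R_n(Q).
\end{equation}
Only the subposet $Q_{[0,n]}$ of elements of rank at most $n$ is involved. We therefore lose nothing by assuming, in this section, that $Q$ has length at most $n$.

For Segre powers of a graded poset, the EL case of the following lemma appears in \cite{ls}.

\begin{lemma}\label{segre}
If $\hat P$ and $\hat X$ are CL-shellable (respectively, EL-shellable), then so is $\wh{P\circ X}$.
\end{lemma}

\begin{proof}
Regard $\hz$ and $\ho$ as $(\hz,\hz)$ and $(\ho,\ho)$. A root in $\wh{P\circ X}$ projects to a root in each factor. The covers of an element that is not covered by $\ho$ are the pairs of covers of its coordinates. Order these pairs lexicographically, using coherent orderings of $\hat P$ and $\hat X$. At such elements $f$ is computed coordinatewise. In checking (\ref{C}) we may assume that $u$ is not covered by $\ho$. If $u\neq f(x,y)$, then the two differ in some coordinate, and (\ref{C}) in that coordinate gives the required descent.
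\end{proof}

An {\em $n$-signed ordering} of $\check Q$ is a coherent cover ordering together with a sign for each edge $x\cv u$ and each root of $x$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] Every edge leaving $\hz$ is negative. In each cover order, the negative edges precede the positive ones.
\item[(S2)] If $x\cv u\cv w$ has signs $(+,-)$, it is a descent. If it has signs $(-,+)$ and $r(w)<n$, it is an ascent.
\item[(S3)] If $x\cv u$ is negative, $r(u)<n$, and $u$ is not the first cover of $x$, then $u$ has a cover in $Q$, and its first cover $w$ makes $x\cv u\cv w$ a descent with signs $(-,-)$.
\end{enumerate}
It is root independent if neither the orders nor the signs depend on the roots.

\begin{thm}\label{char}
For a semipure poset $Q$ of length at most $n$, the following are equivalent.
\begin{enumerate}
\item $\wh{P*Q}$ is CL-shellable for every semipure $P$ of length $n$ such that $\hat P$ is CL-shellable.
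\item $\wh{C_n*Q}$ is CL-shellable.
\item $\check Q$ has an $n$-signed ordering.
\end{enumerate}
The same is true if CL is replaced by EL and the ordering in {\rm(3)} is required to be root independent.
\end{thm}

\begin{proof}
By (\ref{iso}) and Lemma \ref{segre}, (1) and (2) are equivalent. Put $R=R_n(Q)$ and write the minimum of $\hat R$ as $(\hz,0)$. Call an edge $(x,j)\cv(u,j)$ {\em horizontal} and an edge $(x,j)\cv(x,j+1)$ {\em vertical}. Both constructions below preserve root independence, so they treat the two cases at once.

{\bf (3) implies (2).} A root of $(x,j)$ projects to a root of $x$. This gives each horizontal edge a sign, and orders the horizontal edges leaving $(x,j)$. If a vertical edge leaves $(x,j)$, insert it after the negative edges and before the positive ones. From the intervals of length two in $\check R$ we see that the descents in $\check R$ are:
\begin{itemize}
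\item a vertical edge followed by a negative edge;
\item a positive edge followed by a vertical edge;
\item two horizontal edges that project to a descent of $\check Q$.
\end{itemize}
To verify (\ref{C}), let $\xi=(x,j)\cv\upsilon<\eta$ with $\upsilon\ne f(\xi,\eta)$, and put $\omega=f(\upsilon,\eta)$. We may assume that $\omega\ne\eta$, so $\omega\in R$.

{\em Case 1: $\xi\cv\upsilon$ is vertical.} Some negative edge $\xi\cv(u,j)$ has $(u,j)\le\eta$. Then $(u,j+1)$ belongs to $R$ and is at most $\eta$. So $\upsilon\cv\omega$ is negative, and we have a descent.

{\em Case 2: $\upsilon=(u,j)$ and $\eta=\ho$.} Here $\omega$ is the first cover of $\upsilon$, so $\upsilon\cv\omega$ is negative or vertical. If $x\cv u$ is positive, we have a descent in either event, by (S2). If $x\cv u$ is negative, then $u$ is not the first cover of $x$ and $r(u)<n$. By (S3), $\omega=(w,j)$ for a descent $x\cv u\cv w$.

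{\em Case 3: $\upsilon=(u,j)$, $\eta=(y,k)$ and $\omega=(u,j+1)$.} We must show that $x\cv u$ is positive. Suppose it is negative. Only horizontal edges precede $\xi\cv\upsilon$, so $u\ne f(x,y)$. In particular $u<y$, and $w=f(u,y)$ gives a descent $x\cv u\cv w$. Since $k\ge1$, we have $r(w)\le r(y)<n$. By (S2), $u\cv w$ is negative. Then $(w,j)$ precedes $\omega$ and lies below $\eta$, a contradiction.

{\em Case 4: $\upsilon=(u,j)$, $\eta=(y,k)$ and $\omega=(w,j)$.} Here $w=f(u,y)$. If $u\ne f(x,y)$, coherence in $\check Q$ gives a descent. Otherwise $f(\xi,\eta)=(x,j+1)$, so $x\cv u$ is positive and $j<k$. Then $(u,j+1)\le\eta$, and since $\omega$ precedes this element, $u\cv w$ is negative. Now (S2) gives a descent.

{\bf (2) implies (3).} Identify $\check Q$ with the order ideal $\check Q\times\{0\}$ of $\hat R$. A coherent ordering of $\hat R$ restricts to a coherent ordering of $\check Q$. Declare $x\cv u$ to be negative in the following cases, and positive otherwise:
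\begin{itemize}
\item $x=\hz$;
\item $x\ne\hz$, $r(u)<n$, and $(u,0)$ precedes $(x,1)$;
\item $r(u)=n$, and $(u,0)$ is the first cover of $(x,0)$ in $\hat R$.
\end{itemize}
Then (S1) holds. Moreover, for $r(u)<n$,
\begin{equation}\label{neg}
x\cv u\text{ is negative}\iff (x,0)\cv(u,0)\cv(u,1)\text{ is an ascent.}
\end{equation}

Let $x\cv u\cv w$ in $\check Q$. Put $\eta=(w,1)$ if $r(w)<n$, and $\eta=\ho$ otherwise. If the signs are $(+,-)$, then $f((u,0),\eta)=(w,0)$. Were $x\cv u\cv w$ an ascent, (\ref{spread}) and (\ref{neg}) would make $x\cv u$ negative. If the signs are $(-,+)$ and $r(w)<n$, then $f((u,0),\eta)=(u,1)$, and $x\cv u\cv w$ is an ascent by (\ref{neg}) and (\ref{spread}). This proves (S2).

Finally, let $x\cv u$ be as in (S3). As $r(u)<n$, the first cover $\omega$ of $(u,0)$ in $\hat R$ is not $\ho$. By (\ref{C}) with $y=\ho$, the chain $(x,0)\cv(u,0)\cv\omega$ is a descent. By (\ref{neg}), $\omega\ne(u,1)$. So $\omega=(w,0)$, where $w$ is the first cover of $u$ and $u\cv w$ is negative.
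\end{proof}

In the CL case the signs can be eliminated. Call an ascent free root {\em maximal} if no longer ascent free root contains it.

\begin{cor}\label{charCL}
The CL conditions of Theorem \ref{char} hold if and only if $\check Q$ has a semi-CL-labeling in which no two maximal ascent free roots of elements of rank less than $n$ differ only in their top elements.
\end{cor}

\begin{proof}
Take an $n$-signed ordering. By (S1) and (S2), an ascent free root of an element of rank less than $n$ has only negative edges. If two such roots differ only at the top, then one of them does not end in a first cover, and (S3) extends it. Now apply Lemma \ref{dict}.

Conversely, given the labeling, choose a coherent ordering with descents first at every root. Let an edge be negative exactly when the root that it completes is ascent free. Then (S1) holds, the signs $(+,-)$ never occur, and the signs $(-,+)$ occur only at ascents. Let $x\cv u$ be as in (S3), let $\rho$ be the root of $x$, and let $v$ be the first cover of $x$. The root $\rho\cup\{v\}$ is ascent free by (S1). It is maximal, since every chain $x\cv v\cv w$ is an ascent. Hence the ascent free root $\rho\cup\{u\}$ is not maximal. Descents come first, so the first cover of $u$ extends it. This is (S3).
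\end{proof}

\section{Lexicographically shellable factors}\label{appsec}

We begin with the necessity of (\ref{H}). Both CL-shellability and vertex decomposability imply shellability \cite{bw96,bw97}, so one statement serves all three parts of Theorem \ref{main}.

\begin{prop}\label{nec}
Let $P$ and $Q$ be semipure, with $P$ of length $n$. If $Q$ and $P*Q$ are shellable, then {\rm(\ref{H})} holds.
\end{prop}

\begin{proof}
The facets of top dimension of a shellable complex generate a shellable complex \cite[Section 2]{bw96}. So the complex $K$ generated by the chains of length $n$ in $P\circ R_n(Q)$ has no homology below dimension $n$. A chain of length $n$ in $P$ determines a section of the projection $K\to\Delta R_n(Q)$. The map $q\mapsto(q,0)$ is a section of the projection $R_n(Q)\to Q_{[0,n]}$. Therefore $Q_{[0,n]}$ satisfies (\ref{H}). Now add the other elements $q$ of $Q$ in order of rank. Each step attaches a cone over $Q_{<q}$, which is pure and shellable of dimension at least $n$. This does not change homology below dimension $n$.
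\end{proof}

Suppose that $\hat Q$ has a coherent ordering and that (\ref{H}) holds. Then an ascent free root of an element of rank less than $n$ does not remain ascent free when the cover $\ho$ is appended. Taking $y=\ho$ in (\ref{C}), we obtain the following.
\begin{enumerate}
\item[($*$)] If an ascent free root ends in $x\cv u$, where $r(u)<n$ and $u$ is not the first cover of $x$, then the first cover $w$ of $u$ lies in $Q$, and $x\cv u\cv w$ is a descent.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Assume (\ref{H}), and restrict a CL-labeling of $\hat Q$ to $\{\hz\}\cup Q_{[0,n]}$. By ($*$), each maximal ascent free root of an element of rank less than $n$ ends in a first cover. So Corollary \ref{charCL} applies. The converse is Proposition \ref{nec}.
\end{proof}

Case (1) of the next result is the shellability assertion of \cite[Theorem 2.3]{lsw}. Cases (2) and (3) give the positive half of Theorem \ref{mainEL}.

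\begin{thm}\label{ELpos}
Let $P$ and $Q$ be semipure of lengths $n$ and $m$, with $\hat P$ EL-shellable. Then $\wh{P*Q}$ is EL-shellable in each of the following cases.
\begin{enumerate}
\item $Q$ has a minimum element and a semi-EL-labeling.
\item $\hat Q$ is EL-shellable and all maximal elements of $Q$ have rank at least $n$.
\item $\hat Q$ is EL-shellable, {\rm(\ref{H})} holds, and $\min(m,n)\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we give a root independent $n$-signed ordering of $\{\hz\}\cup Q_{[0,n]}$.

(1) Extend the labeling to $\check Q$ by giving the new edge a new least label, and apply Lemma \ref{dict}. Make the new edge negative and all others positive. Conditions (S1) and (S2) are clear, and (S3) is vacuous.

(2) Restrict a root independent coherent ordering of $\hat Q$, and make every edge negative. No element of rank less than $n$ is covered by $\ho$, so (S3) follows from (\ref{C}) with $y=\ho$.

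(3) Each minimal element of $Q$ has a single root. So $\hat Q$ has a root independent coherent ordering with descents first at these elements. Let $x\cv u$ be negative if $x=\hz$, or $u$ is the first cover of $x$, or $\hz\cv x\cv u$ is a descent. Then (S1) holds, and ($*$) gives (S3).

For (S2), note that $Q_{[0,n]}$ has length at most $2$. If $x\cv u\cv w$ has signs $(+,-)$, then $r(u)=1$, so $w$ is the first cover of $u$. Also $u$ is not the first cover of $x$, so (\ref{C}) gives a descent. Now suppose that $x\cv u\cv w$ is a descent with signs $(-,+)$ and $r(w)<n$. Then $x\ne\hz$ by the choice of signs. Hence $r(w)=2<n$, so $m=2$ and $w$ is maximal in $Q$. Neither $u$ nor $w$ is a first cover. Therefore $\hz\cv x\cv u\cv w\cv\ho$ is ascent free, contrary to $\rh_2(Q)=0$.
\end{proof}

\section{Rees products with no EL-labeling}\label{exsec}

Let $W$ be the following poset of length $2$, in which $i$ ranges over $\{1,2\}$. Its minimal elements are $a,s_1,t_1,s_2,t_2$. Its elements of rank $1$ are given by the table
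\[
\begin{array}{c|ccccc}
\text{element}&\alpha_i&\beta_i&\gamma_i&\delta_i&\ep_i\\ \hline
\text{lies above}&\ a\ &\ a,s_i,t_i\ &\ a,s_i\ &\ a,s_i,t_i\ &\ s_i,t_i
\end{array}
\]
Its elements of rank $2$ are $z$ and $z'$, each covering $\alpha_1$ and $\alpha_2$, together with
\[
[\alpha_i\beta_i\ep_i],\quad[\beta_i\gamma_i],\quad[\gamma_i\delta_i],\quad[\delta_i\ep_i],\quad[\beta_i\ep_i],
\]
each covering the elements listed in its brackets.

We build two families from $W$, indexed by their length $m\ge3$.
\begin{itemize}
\item The pure poset $U_3$ is $W$ with an element $d$ covering all elements of rank $2$ and an element $d'$ covering only $z$ and $z'$. It has $29$ elements. The poset $U_{m+1}$ is obtained by placing two incomparable elements below all of $U_m$.
\item The semipure poset $V_m$ is $W$ with an element $d$ covering all elements of rank $2$ except $z'$, and a chain of $m-3$ further elements above $d$.
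\end{itemize}

\begin{lemma}\label{exEL}
The posets $U_m$ and $V_m$ are contractible, and $\wh{U_m}$ and $\wh{V_m}$ are EL-shellable.
\end{lemma}

\begin{proof}
The poset $U_3\setminus\{d'\}$ has a maximum, and the part of it below $d'$ has the minimum $a$. So $U_3$ is contractible, and so are its iterated suspensions $U_m$. The same argument, with $z'$ in place of $d'$, applies to $V_m$.

For $U_3$ and $V_m$, order the covers of the lowest elements as follows:
\begin{align*}
\hz&:\ a,s_1,t_1,s_2,t_2; & s_i&:\ \beta_i,\gamma_i,\delta_i,\ep_i;\\
a&:\ \alpha_1,\alpha_2,\beta_1,\gamma_1,\delta_1,\beta_2,\gamma_2,\delta_2; & t_i&:\ \delta_i,\ep_i,\beta_i.
\end{align*}
Let the first covers of $\alpha_i,\beta_i,\gamma_i,\delta_i,\ep_i$ be, respectively,
\[
z,\quad[\alpha_i\beta_i\ep_i],\quad[\beta_i\gamma_i],\quad[\gamma_i\delta_i],\quad[\delta_i\ep_i].
\]
Put $d$ before $d'$, and complete the orders arbitrarily, independently of roots. To check (\ref{C}), let $x\cv u<y$ with $u\ne f(x,y)$ and $w:=f(u,y)\ne y$. We must show that $w$ lies above a cover of $x$ that precedes $u$.

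Suppose that $x=\hz$. If $u=t_i$, then $w>s_i$. If $u=s_i$, then $w\ne\ep_i$, because everything strictly above $\ep_i$ lies above $\beta_i$ or $\delta_i$. Hence $w>a$.

Suppose that $r(x)=0$. If $y=d'$, then $x=a$, $u=\alpha_2$ and $w=z>\alpha_1$. Otherwise $y\ge d$, and $w$ is the first cover of $u$. For $x=a$ and $u=\alpha_2,\beta_i,\gamma_i,\delta_i$, it lies above $\alpha_1,\alpha_i,\beta_i,\gamma_i$, respectively. For $x=s_i$ and $x=t_i$, it lies above the immediate predecessor of $u$ in the list.

If $r(x)=1$, then $y>d$ and $w=d$, which lies above the first cover of $x$. If $r(x)\ge2$, then $u$ can only be $d'$, and this is excluded by $w\ne y$.

To pass from $U_m$ to $U_{m+1}$, give both new elements the cover order of the old $\hz$. They have the same covers, so (\ref{C}) also holds at the new $\hz$.
\end{proof}

Together with Lemma \ref{exEL}, the next result completes the proof of Theorem \ref{mainEL}.

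\begin{thm}\label{counter}
Let $Q=U_m$ with $n>m\ge3$, or let $Q=V_m$ with $n,m\ge3$. Then $\wh{C_n*Q}$ is not EL-shellable.
\end{thm}

\begin{proof}
Suppose it is. By Theorem \ref{char}, $\{\hz\}\cup Q_{[0,n]}$ has a root independent $n$-signed ordering. All elements of $W$ have rank less than $n$ in $Q$, and so do $d$ and $d'$ when $Q=U_m$. Call two covers of $x$ {\em adjacent} if they have a common cover. Conditions (S1)--(S3) give two rules.
\begin{enumerate}
\item[(A)] If $x\cv u$ is negative and $x\cv u\cv w$ is a descent with $r(w)<n$, then $u\cv w$ is negative.
\item[(B)] If $x\cv u$ is negative, $r(u)<n$ and $u$ is not first, then $u$ is adjacent to an earlier cover of $x$. Hence, when $r(x)+1<n$, the covers of $x$ reached by negative edges form a connected set under adjacency.
\end{enumerate}
There is an element $o$ joined by negative edges to all five minimal elements of $W$. For $U_3$ and $V_m$ it is $\hz$. For $U_m$ with $m>3$, we reach it from $\hz$ by repeatedly passing to the later of the two covers and applying (A).

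We claim that for each $i$, at least one of the edges $a\cv\beta_i$ and $a\cv\delta_i$ is negative. Suppose that both are positive. By (S2), $o\cv a\cv\beta_i$ is an ascent, so $a$ precedes $t_i$. By (A), $t_i\cv\beta_i$ and $t_i\cv\delta_i$ are negative. Choose $u\in\{\beta_i,\delta_i\}$ that is not the first cover of $t_i$. Since $\beta_i$ and $\delta_i$ are not adjacent, (B) shows that $\ep_i$ precedes $u$ among the covers of $t_i$. By (A), the edge $u\cv[u\ep_i]$ is negative. By root independence, $a\cv u\cv[u\ep_i]$ then has signs $(+,-)$. But this chain is an entire interval, so it is an ascent. This contradicts (S2) and proves the claim.

Under adjacency, the covers of $a$ form the path
\[
\delta_1,\ \gamma_1,\ \beta_1,\ \alpha_1,\ \alpha_2,\ \beta_2,\ \gamma_2,\ \delta_2 .
\]
By the claim and (B), both $a\cv\alpha_1$ and $a\cv\alpha_2$ are negative. Let $\alpha$ be the later of $\alpha_1,\alpha_2$. By (A), both $\alpha\cv z$ and $\alpha\cv z'$ are negative. In $V_m$ this contradicts (B), because $z'$ is maximal. In $U_m$, rule (A) shows that the later of $z,z'$ has negative edges to both $d$ and $d'$. These are not adjacent, which again contradicts (B).
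\end{proof}

By Theorem \ref{main}(a), the posets $\wh{C_n*Q}$ just considered are CL-shellable. Other posets that are CL-shellable but not EL-shellable were found by T.~Li \cite{li2}.

We do not classify the individual pairs $P,Q$ for which $\wh{P*Q}$ is EL-shellable. The following shows that the answer depends on more than $Q$ and the length of $P$. In particular, ``every'' cannot be weakened to ``some'' in the EL case of Theorem \ref{char}.

\begin{prop}
If $\wh{C_n*Q}$ is CL-shellable, then there is a pure poset $P$ of length $n$ such that $\hat P$ and $\wh{P*Q}$ are EL-shellable.
\end{prop}

\begin{proof}
Fix a coherent ordering of $\hat R$, where $R=R_n(Q)$, and let $N$ be the number of maximal chains of $R$. Let $P$ be the ordinal sum of $n+1$ antichains of size $N$. Every cover ordering of $\hat P$ is coherent. The poset $P\circ R$ arises from $R$ by replacing each element with $N$ incomparable copies. Assign to each copy of $x$ a root of $x$, so that every root is used, and assign to $\hz$ its only root.

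At a copy $x'$ of $x$ with assigned root $\rho$, order the covers as $\rho$ prescribes, and among the copies of each cover $u$ begin with one that is assigned $\rho\cup\{u\}$. This ordering of $\wh{P\circ R}$ is root independent. Suppose that $x'\cv u'\cv f(u',y')$ is an ascent, where primes denote copies. Then $u'$ is the first copy of $u$, so it is assigned $\rho\cup\{u\}$. Coherence in $\hat R$ gives $u=f(x,y)$ for the root $\rho$, and hence $u'=f(x',y')$.
\end{proof}

\part{Other forms of shellability}

\section{Shellable factors}\label{shellsec}

Following Chari \cite{ch}, we use shellings in which faces other than facets may appear. By a {\em generalized shelling} of a simplicial complex we mean a sequence of faces $F_1,\dots,F_s$ that includes all facets, with subsets $\RR(F_i)\subseteq F_i$, such that a subset of $F_i$ lies in no earlier $F_j$ exactly when it contains $\RR(F_i)$. It is a {\em shelling} if every $F_i$ is a facet. In that case $\rh_k$ is free, and its rank is the number of $k$-dimensional facets with $\RR(F)=F$ \cite[Sections 2--4]{bw96}.

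Two operations are immediate from the definition. A generalized shelling {\em restricts} to the subcomplex induced on a vertex set $A$: keep the $F_i$ with $\RR(F_i)\subseteq A$, and replace them by $F_i\cap A$. A shelling also passes to the link of a face $T$: keep the $F_i$ that contain $T$, and remove $T$ from $F_i$ and from $\RR(F_i)$.

\begin{thm}\label{charsh}
For a semipure poset $Q$ of length at most $n$, the following are equivalent.
\begin{enumerate}
\item $P*Q$ is shellable for every shellable semipure $P$ of length $n$.
\item $C_n*Q$ is shellable.
\item $\Delta Q$ has a generalized shelling in which each $F_i$ is a maximal chain of some ideal $Q_{\le q}$, and $\RR(F_i)\ne F_i$ whenever $F_i$ has length less than $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $R=R_n(Q)$. Clearly (1) implies (2).

{\bf (2) implies (1).} A shelling of $R$ restricts to a shelling of each $R_{[0,k]}$. The maximal chains of $P\circ R$ are the pairs $(F,G)$, where $F$ is a maximal chain of $P$, say of length $k$, and $G$ is a maximal chain of $R_{[0,k]}$. Order the pairs lexicographically. The face of $(F,G)$ with rank set $S$ lies in an earlier pair if and only if $F_S$ lies in an earlier facet of $\Delta P$ or $G_S$ lies in an earlier facet of $\Delta R_{[0,k]}$. So it is new exactly when $S$ contains the ranks occurring in $\RR(F)$ and in $\RR(G)$.

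{\bf (2) implies (3).} Restrict a shelling of $R$ to $Q=Q\times\{0\}$. Each resulting face $F=\Gamma\cap Q$ is a maximal chain of some $Q_{\le q}$. Suppose that $r(q)<n$ and $\RR(\Gamma)=F$. The next element of $\Gamma$ is $(q,1)$. Passing to the link of $\Gamma\setminus F$, we find that $R_{<(q,1)}$ has nonzero homology. But the inequalities $(x,j)\ge(x,0)\le(q,0)$ show that this poset is contractible.

{\bf (3) implies (2).} Fix $F=F_i=\{q_0<\dots<q_k\}$. The maximal chains of $R_n(F)$ are maximal in $R$. We refer to the set of elements $(q_h,j)$ of $R_n(F)$ as column $h$, and call this column {\em required} if $q_h\in\RR(F)$. If $k<n$, choose $c$ with $q_c\notin\RR(F)$. If $k=n$, put $c=n$. Make the edges of $\check F$ below $q_c$ negative and those above it positive. This is an $n$-signed ordering, so the proof of Theorem \ref{char} gives a coherent ordering of $\wh{R_n(F)}$. By the last paragraph of Section \ref{ordsec}, we get a shelling of $R_n(F)$ in which the new faces of $\Gamma$ are those containing the set $D(\Gamma)$ of elements at which $\Gamma$ has a descent.

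Suppose that $\Gamma$ has two or more elements in a required column $h$. We claim that one of them lies in $D(\Gamma)$. Column $n$ has at most one element, so $h\ne c$. If $h>c$, the lowest of these elements is entered by a positive edge and left by a vertical one, which is a descent. If $h<c$, the highest is entered by a vertical edge, and is followed by a negative edge or by $\ho$. Both are descents, the latter because a negative edge precedes the vertical edge in the cover order.

Discard the chains $\Gamma$ that miss a required column. For each remaining $\Gamma$, let $\RR(\Gamma)$ consist of $D(\Gamma)$ and the elements of $\Gamma$ that are alone in a required column. By the claim, the intervals $[\RR(\Gamma),\Gamma]$ partition the chains of $R_n(F)$ that meet every required column. These are the chains of $R$ whose projection to $Q$ lies in $[\RR(F_i),F_i]$.

Concatenate the lists obtained for $i=1,\dots,s$. The intervals now partition $\Delta R$. A face of a chain $\Gamma$ in the $i$th list projects into some $[\RR(F_{i'}),F_{i'}]$ with $i'\le i$. If $i'=i$, it lies in the interval of $\Gamma$ or of an earlier chain of that list, because we started from a shelling of $R_n(F)$. Thus every face of $\Gamma$ lies in the interval of $\Gamma$ or in an earlier interval, and we have a shelling of $R$.
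\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Restrict a shelling of $Q$ to $Q_{[0,n]}$. The resulting faces of length less than $n$ are facets of $\Delta Q$. If (\ref{H}) holds, none of them has $\RR(F)=F$, so Theorem \ref{charsh} applies. The converse is Proposition \ref{nec}.
\end{proof}

\section{Vertex decomposable factors}\label{vdsec}

A complex is {\em vertex decomposable} \cite[Section 11]{bw97} if it is a simplex (possibly $\{\emptyset\}$) or has a {\em shedding} vertex. This is a vertex whose link and deletion are vertex decomposable and have no common facet. The property is preserved by links and joins (see \cite[Chapter 3]{jo}), and it holds for CL-shellable posets \cite[Section 11]{bw97}. If the deletion and link of a vertex are pure and vertex decomposable, of dimensions $k$ and $k-1$, then the complex is pure and vertex decomposable of dimension $k$. We write $X^-$ for a poset $X$ with its minimum removed. Note that the empty poset is not acyclic.

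Let $q$ be a shedding vertex of a semipure poset $X$. The maximal chains of $X\setminus q$ are maximal in $X$, so $X\setminus q$ is semipure with the same ranks. A shelling of the deletion of $q$ followed by a shelling of its star is a shelling of $X$. Counting the facets with $\RR(F)=F$ gives
\begin{equation}\label{split}
\rh_k(X)\cong\rh_k(X\setminus q)\oplus\bigoplus_{i+j=k-2}\rh_i(X_{<q})\otimes\rh_j(X_{>q}).
\end{equation}

\begin{lemma}\label{vd1}
If $X$ is pure, acyclic and vertex decomposable, then $X\times C_j$ is vertex decomposable for all $j$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. A product of two chains is EL-shellable, so we may assume that $X$ has a shedding vertex $q$. By (\ref{split}), $X\setminus q$ is acyclic, and so is one of $X_{<q}$ and $X_{>q}$. By duality we may take it to be $X_{<q}$. Delete $(q,0),\dots,(q,j)$ in this order. When $(q,i)$ is deleted, its link is the join of $X_{<q}\times C_i$ and $(X_{\ge q}\times C_{j-i})^-$. This is pure of codimension one, and it is vertex decomposable by induction. What remains at the end is $(X\setminus q)\times C_j$, which is pure of full dimension and vertex decomposable by induction.
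\end{proof}

\begin{lemma}\label{vd2}
If $n\ge 0$ and $Q$ is semipure, is vertex decomposable and satisfies {\rm(\ref{H})}, then $R_n(Q)$ is vertex decomposable.
\end{lemma}

\begin{proof}
We use induction on $|Q|$, the case $|Q|=1$ being trivial. Let $q$ be the top of $Q$ if $Q$ is a chain, and a shedding vertex otherwise. Then $Q\setminus q$ satisfies the hypotheses, so $R_n(Q\setminus q)$ is vertex decomposable. Put $h=n-r(q)$. If $h<0$ we are done. Otherwise it suffices to delete $(q,0),\dots,(q,h)$ from $R_n(Q)$ in an order that makes every link pure and vertex decomposable of dimension $n-1$.

If $Q_{<q}$ is acyclic, use increasing order. The link of $(q,i)$ is then the join of $Q_{<q}\times C_i$ and $R_{h-i}(Q_{\ge q})^-$. Lemma \ref{vd1} applies to the first factor, and the induction hypothesis to the second.

If $Q_{<q}$ is not acyclic, then $q$ is a shedding vertex and $\rh_{r(q)-1}(Q_{<q})\ne0$. By (\ref{split}), $\rh_j(Q_{>q})=0$ for $j<h-1$. In particular $Q_{>q}$ is nonempty if $h>0$. Use decreasing order. The link of $(q,i)$ is then the join of $(Q_{\le q}\times C_i)\setminus\{(q,i)\}$ and $R_{h-i-1}(Q_{>q})$, the latter being empty when $i=h$. Again Lemma \ref{vd1} and the induction hypothesis apply.
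\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Proposition \ref{nec}, Lemma \ref{vd2} and (\ref{iso}), it is enough to show that $P\circ X$ is vertex decomposable whenever $P$ and $X$ are. Here $P$ is semipure, and $X$ is pure and at least as long as $P$. We use induction on $|P|+|X|$. There is nothing to prove if $P$ is empty or if both posets are chains.

Suppose that $P$ is a chain of length $k$, so that $P\circ X\cong X_{[0,k]}$, and let $x$ be a shedding vertex of $X$. If $r(x)>k$, replace $X$ by $X\setminus x$. Otherwise the deletion and link of $x$ in $X_{[0,k]}$ are $(X\setminus x)_{[0,k]}$ and $(X_{<x}\cup X_{>x})_{[0,k-1]}$. These are pure of dimensions $k$ and $k-1$, and they are vertex decomposable by induction.

If $P$ is not a chain, let $p$ be a shedding vertex of $P$. Delete the elements $(p,x)$ of $P\circ X$ in any order, leaving $(P\setminus p)\circ X$. They are pairwise incomparable, so the link of $(p,x)$ is the join of $P_{<p}\circ X_{<x}$ and $P_{>p}\circ X_{>x}$. All these Segre products are vertex decomposable by induction. If $F$ is a maximal chain of $P$ through $p$, then $F\setminus p$ extends to a maximal chain of $P$ avoiding $p$, and this chain has an element $p'$ of rank $r(p)$. So each facet of the link of $(p,x)$ can be enlarged in the deletion by some $(p',x)$, as required.
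\end{proof}

\end{document}
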